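\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\const}{const}
\newcommand{\ii}{\mathbf{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks
\begin{document}

\title{Separation of variables in the quantum two-body problem\\ on spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two quantum particles of equal mass with the Hooke interaction are considered on an arbitrary compact two-point homogeneous space. For every representation of the isometry group, the coupled system of radial equations is shown to split completely into scalar equations of confluent Heun type. The splitting depends algebraically on the energy. On the sphere ${\bf S}^n$ the variables are separated in closed form for the potentials $a\cos\rho+b\sin^2\rho$. This gives all eigenfunctions and explicit equations for all energy levels.

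\vskip 12pt
\noindent PACS numbers: 03.65.Fd, 03.65.Ge, 02.30.Hq.\\
Mathematics Subject Classification: 81Q80, 43A85, 34M40, 70F05.
\end{abstract}

\section{Introduction}

Quantum mechanics on spheres began with exactly solvable one-body problems. E.~Schr\"odinger found the Coulomb spectrum on ${\bf S}^3$ in 1940 \cite{Schr}. In 1979 P.W.~Higgs solved the Coulomb and oscillator problems on ${\bf S}^n$ by means of their hidden symmetries \cite{Higgs}.

The problem of two bodies does not reduce to that of one body, because a curved space has no Galilei transformations. Its natural setting is a two-point homogeneous space, where a pair of points is determined up to an isometry by the distance $\rho$ between them. A.V.~Shchepetilov \cite{Sh99}, \cite{Sh02} reduced the Schr\"odinger equation on such spaces by the isometry group. For each representation of this group one obtains a system of $m$ coupled radial equations. The number $m$ is unbounded, and the matrix coefficients of the system do not commute.

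In \cite{Sh05} he found, for the sphere ${\bf S}^n$, all common eigenvectors of these coefficients. Each of them splits off one scalar equation, and for the Coulomb and oscillator potentials this leads to several explicit series of levels. For $n\geqslant3$ such vectors exist only when $m\leqslant3$, so most states are out of reach of the method. The same paper points out that no central potential is known for which the variables separate, and it leaves open the case of the other compact two-point homogeneous spaces. Further particular solutions, for two electrons on spheres of special radii, were found by P.-F.~Loos and P.M.W.~Gill \cite{LG}.

A complete solution can hardly be expected for the Coulomb and oscillator potentials, since the corresponding classical problems are not meromorphically integrable \cite{Sh06}. Classical mechanics suggests other candidates. Two equal masses on a sphere with the potential $a\cos\rho$ form a special case of the interacting tops of A.G.~Reyman and M.A.~Semenov-Tian-Shansky \cite{RS}. These tops have a Lax pair and an integrable deformation, due to V.V.~Sokolov and A.V.~Tsiganov \cite{ST}, \cite{Ts}. On ${\bf S}^3$ the connection with the four-dimensional Lagrange top was studied by P.~Arathoon \cite{Ar}. Our subject is not the existence of integrals, for which no novelty is claimed, but the solution of the quantum spectral problem.

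We obtain two results, both for equal masses. The first one (theorem \ref{Main}) holds on \emph{every} compact two-point homogeneous space, the Cayley plane included. It concerns the Hooke potential, which is proportional to the square of the chord between the particles. For \emph{every} representation, an energy-dependent substitution makes the coefficients of the radial system simultaneously diagonalizable. The system then splits into $m$ scalar equations, each of which is a confluent Heun equation with at most one additional, apparent, singular point. In each representation at most finitely many values of the energy are excluded.

The second result (theorems \ref{Sep} and \ref{Levels}) is a separation of variables in closed form on ${\bf S}^n$, with no excluded energies, for the larger family $a\cos\rho+b\sin^2\rho$. The separating variables are the sum and the difference of the angular momenta of the particles. All eigenfunctions are built from products of two solutions of a single three-term recurrence.

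The proof of the first result does not use integrals of motion. We show that the monodromy and Stokes operators of the radial system are $2\times2$ matrices with commuting entries. Algebraic phenomena of this kind are known in the Deligne--Simpson problem with zero index of rigidity \cite{Ko}, and for double affine Hecke algebras of rank one and their confluent forms \cite{Ob}, \cite{Ma}. The scalar equations that appear are those of the linear problem for the degenerate fifth Painlev\'e equation \cite{PS}. The idea of separating variables in an angular momentum basis, used for the second result, goes back to the work of I.V.~Komarov \cite{Kom} and E.K.~Sklyanin \cite{Sk} on the Goryachev--Chaplygin top.

Section \ref{SecHam} describes the radial systems and states the first result. Sections \ref{SecMon}--\ref{SecScalar} contain its proof. Section \ref{SecSphere} deals with spheres and can be read independently. Some standard facts are collected in appendix \ref{App}.

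\section{Two-body Hamiltonian and its radial systems}\label{SecHam}

Let $Q$ be a compact two-point homogeneous space of dimension $n\geqslant2$. It is a sphere, a real, complex or quaternionic projective space, or the Cayley plane; see \cite{Be} for the geometry used below. Put $k=n$ for the sphere and $k=1,2,4,8$ in the other cases respectively. We scale the metric so that the diameter of $Q$ is $\pi$. All geodesics are then closed of length $2\pi$. The Hamiltonian of two particles of unit mass is
\begin{equation}\label{Ham}
H=H_0+V(\rho),\qquad H_0=-\tfrac12(\Delta_1+\Delta_2).
\end{equation}
The \emph{Hooke potential} is
\begin{equation}\label{Hooke}
V=\kappa t,\qquad t:=\sin^2\frac\rho2,\qquad \kappa\in\mathbb R\setminus\{0\}.
\end{equation}
Up to a factor, $t$ is the squared Euclidean distance between the particles when $Q$ is embedded by the first eigenfunctions of its Laplacian. In particular, $t$ is real analytic on $Q\times Q$.

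Let $G$ be the full isometry group of $Q$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at a point $o$. Fix a unit vector $\Lambda\in\mathfrak p$ and the geodesic $\Gamma(\tau)=\exp(\tau\Lambda)o$. There are an orthonormal basis $\Lambda,\xi_1,\dots,\xi_{n-1}$ of $\mathfrak p$ and elements $\eta_i\in\mathfrak k$ such that
$$
[\Lambda,\xi_i]=\alpha_i\eta_i,\qquad[\Lambda,\eta_i]=-\alpha_i\xi_i.
$$
Here $\alpha_i=1$ for $k-1$ values of $i$ and $\alpha_i=1/2$ for the other $n-k$ values. Let $K_0\subset G$ be the subgroup fixing $\Gamma$ pointwise.

Every eigenspace of $H$ is spanned by components of $G$-equivariant maps $F:Q\times Q\to W$ with $HF=EF$, where $W$ runs over the finite dimensional real orthogonal representations of $G$. We call these maps \emph{eigenfunctions of type $W$}. An equivariant map is determined by its \emph{radial part}
$$
f(\rho)=F\bigl(\Gamma(-\rho/2),\Gamma(\rho/2)\bigr)\in U:=W^{K_0},\qquad m:=\dim U.
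$$

Along $\Gamma$ the Killing fields of $\xi_i$ and $\eta_i$ equal $\cos(\alpha_i\tau)$ and $\sin(\alpha_i\tau)$ times the parallel field with initial value $\xi_i$. Hence at the point $(\Gamma(-\rho/2),\Gamma(\rho/2))$ the vectors $\partial_\rho,\Lambda,\xi_i,\eta_i$ are orthogonal, with squared lengths $1/2$, $2$, $2\cos^2(\alpha_i\rho/2)$, $2\sin^2(\alpha_i\rho/2)$. For $0<\rho<\pi$ the equation $HF=EF$ is therefore equivalent to the \emph{radial system} (cf.\ \cite{Sh02})
\begin{equation}\label{Rad}
-J^{-1}(Jf')'+C(\rho)f+Vf=Ef,
\end{equation}
where
$$
J=\sin^{n-1}\frac\rho2\,\cos^{k-1}\frac\rho2,\qquad
C=-\frac14\left(\Lambda^2+\sum_{i=1}^{n-1}\Bigl(\frac{\xi_i^2}{\cos^2(\alpha_i\rho/2)}+\frac{\eta_i^2}{\sin^2(\alpha_i\rho/2)}\Bigr)\right).
$$

Choose $w_0\in G$ with $w_0\Gamma(\tau)=\Gamma(-\tau)$ and put
$$
z=\exp(\pi\Lambda),\qquad w_1=zw_0,\qquad\rho_0=0,\qquad\rho_1=\pi.
$$
The elements $w_0,z$ normalize $K_0$, their squares lie in $K_0$, and $w_0zw_0^{-1}=z^{-1}$. Thus $z,w_0,w_1$ act on $U$ as commuting orthogonal involutions. The radial part of an equivariant map satisfies $f(-\rho)=w_0f(\rho)$ and $f(\rho+2\pi)=zf(\rho)$, so that
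\begin{equation}\label{Parity}
f(2\rho_j-\rho)=w_jf(\rho),\qquad j=0,1.
\end{equation}
The operator $\Ad w_0$ preserves $\Lambda^2$ and the sums $\sum\xi_i^2$, $\sum\eta_i^2$ taken over a fixed value of $\alpha_i$. Up to signs, $\Ad z$ fixes $\xi_i,\eta_i$ if $\alpha_i=1$ and interchanges them if $\alpha_i=1/2$. Hence the maps $f(\rho)\mapsto w_jf(2\rho_j-\rho)$ take solutions of (\ref{Rad}) to solutions.

Below we complexify $U$ and extend its scalar product $(\cdot,\cdot)$ bilinearly.

\begin{theorem}\label{Main}
Let $Q$ be a compact two-point homogeneous space, $V$ be the potential (\ref{Hooke}) and $W$ be any representation with $m\geqslant1$. There exist a finite set $\Sigma\subset\mathbb C$ and a substitution
\begin{equation}\label{Subst}
\mathbf y=\mathbf A(\rho,E)f+\mathbf B(\rho,E)f'\in\mathbb C^m,\qquad t=\sin^2\frac\rho2,
\end{equation}
with $\mathbf A,\mathbf B$ rational in $\cos(\rho/2)$, $\sin(\rho/2)$ and $E$, such that the following holds for $E\notin\Sigma$.
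\begin{enumerate}
\item The substitution maps the solutions of (\ref{Rad}) bijectively onto those of a system $\mathbf y_{tt}+\mathbf P(t,E)\mathbf y_t+\mathbf R(t,E)\mathbf y=0$ with rational coefficients. This system is diagonalized by a matrix independent of $t$.
\item Each of the $m$ resulting scalar equations has the form
\begin{equation}\label{Heun}
y_{tt}+\left(\frac{n}{2t}+\frac{k}{2(t-1)}-\frac{p_t}{p}\right)y_t+\frac{\kappa\,q(t)}{t(t-1)p(t)}\,y=0.
\end{equation}
Here $p,q$ are monic polynomials, $\deg p\leqslant1$, $\deg q=\deg p+1$, and their coefficients are algebraic functions of $E$.
\item The eigenfunctions of type $W$ correspond exactly to the solutions $\mathbf y$ that are single valued in the $t$-plane. Thus $E$ is an energy level of type $W$ iff one of the equations (\ref{Heun}) has a nonzero single valued solution.
\end{enumerate}
\end{theorem}

For the trivial representation, (\ref{Rad}) is itself the equation (\ref{Heun}) with $p=1$, $\kappa q=\kappa t-E$. The theorem says that the equations for all other states differ from this one only in their accessory parameters and in at most one apparent singular point.

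\section{Monodromy of the radial system}\label{SecMon}

In sections \ref{SecMon}--\ref{SecScalar} the potential is (\ref{Hooke}). The singular points of (\ref{Rad}) in the complex $\rho$-plane lie in $\pi\mathbb Z$ and are regular. Let $\mathcal S=\mathcal S(E)$ be the $2m$-dimensional space of solutions in the plane cut along $(-\infty,0]$ and $[\pi,\infty)$. Define operators on $\mathcal S$ by the following formulas, valid for $\im\rho>0$:
$$
(R_jf)(\rho)=w_jf(2\rho_j-\rho),\qquad(Mf)(\rho)=zf(\rho-2\pi).
$$
Then $R_1=MR_0$. Put
$$
\varepsilon_0=(-1)^n,\quad\varepsilon_1=(-1)^k,\quad\varepsilon=\varepsilon_0\varepsilon_1,\qquad
\omega(f,g)=J\bigl((f,g')-(f',g)\bigr).
$$
Since $C$ is symmetric, one has
\begin{equation}\label{Green}
\frac d{d\rho}\,\omega(f,g)=(E-E')J\,(f,g),\qquad f\in\mathcal S(E),\ g\in\mathcal S(E').
\end{equation}
So $\omega$ is a symplectic form on $\mathcal S$. The parity of $J$ at $\rho_j$ gives $\omega(R_jf,R_jg)=\varepsilon_j\omega(f,g)$.

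\subsection{The points $\rho=0$ and $\rho=\pi$}

Let $\mathcal L_j=\mathcal L_j(E)\subset\ker(R_j-1)$ be the space of solutions that are holomorphic at $\rho_j$ and satisfy (\ref{Parity}) for this $j$.

\begin{lemma}\label{LemReg}
The subspaces $\mathcal L_j$ are Lagrangian and depend holomorphically on $E$. The radial parts of eigenfunctions of type $W$ form the space $\mathcal L_0\cap\mathcal L_1$. Moreover,
\begin{equation}\label{Quad}
(R_j-1)(R_j-\varepsilon_j)=0.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Parity}) the function $(f,g')-(f',g)$ is odd with respect to $\rho_j$, so
\begin{equation}\label{Bound}
\omega(f,g)\big|_{\rho=\rho_j}=0,\qquad f\in\mathcal L_j(E),\ g\in\mathcal L_j(E').
\end{equation}
Hence $\mathcal L_j$ is isotropic and $\dim\mathcal L_j\leqslant m$.

The set $\rho=\rho_j$ in $Q\times Q$ is one $G$-orbit. The set $|\rho-\rho_j|\leqslant\epsilon$ is a tube around it with boundary $G/K_0$. The lowest Dirichlet eigenvalue $E_\epsilon$ of $H$ in this tube tends to $+\infty$ as $\epsilon\to0$. For $\RE E<E_\epsilon$, the equation $HF=EF$ in the tube has a unique solution with the equivariant boundary values defined by a given vector of $U$. This solution is equivariant by uniqueness, real analytic by ellipticity, and holomorphic in $E$. Its radial part lies in $\mathcal L_j$. Thus $\dim\mathcal L_j=m$, and every element of $\mathcal L_j$ comes from a solution that is analytic near the orbit. This proves the first two claims.

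For $f\in\mathcal L_j$ and $g\in\mathcal S$ one has $\omega(f,R_jg)=\omega(R_jf,R_jg)=\varepsilon_j\omega(f,g)$. Therefore $(R_j-\varepsilon_j)g\in\mathcal L_j^\perp=\mathcal L_j$, which gives (\ref{Quad}).
\end{proof}

\begin{lemma}\label{LemKer}
For all but finitely many $E$ one has $\ker(R_j-1)=\mathcal L_j$, $j=0,1$.
\end{lemma}

\begin{proof}
The function $h=J^{1/2}f$ satisfies
\begin{equation}\label{Liouv}
h''=(C_1(\rho)+\kappa t-E)h,
\end{equation}
where $C_1$ is $4\pi$-periodic and bounded for $\im\rho\geqslant1$. Suppose $Mf=f$. Then $h(\rho+2\pi)$ is obtained from $h(\rho)$ by a constant unitary operator. Multiply (\ref{Liouv}) by $\bar h$ and integrate over the segment $[\ii,\ii+2\pi]$. The boundary terms cancel, and we get
$$
\int|h'|^2+\RE\int\bigl((C_1+\kappa t-E)h,\bar h\bigr)=0.
$$
For large negative $E$ this forces $h=0$. Since $M=R_1R_0^{-1}$, the spaces $\ker(R_0-1)$ and $\ker(R_1-1)$ then intersect trivially. Each has dimension at least $m$, so each has dimension $m$.

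For arbitrary $E$, the space $\ker(R_j-1)$ consists of the Laurent series solutions at $\rho_j$ with the parity (\ref{Parity}). The indicial matrix in the recursion for their coefficients does not depend on $E$ and is invertible for all but finitely many indices. Hence $\dim\ker(R_j-1)$ is the dimension of the kernel of a finite matrix polynomial in $E$. It is constant outside a finite set, and we have seen that the constant is $m$.
\end{proof}

\subsection{The point at infinity}

For $\im\rho>0$ put
$$
x=\sqrt\kappa\,e^{-\ii\rho/2},\qquad\sigma=\frac{n+k-1}2,
$$
and regard $\arg x$ as a continuous function of $\rho$. Then $\kappa t=-x^2/4+O(1)$ and $J=\const\cdot x^{2\sigma-1}(1+O(x^{-2}))$. By (\ref{Liouv}), the function $u=x^{1/2}h$ satisfies $u_{xx}=(1+x^{-2}C_2(x))u$ with $C_2$ holomorphic at $x=\infty$. So for every $v\in U$ there is a unique solution with the expansion (see appendix \ref{App})
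\begin{equation}\label{Asym}
f_v\sim x^{-\sigma}e^{-x}\left(v+v_1x^{-1}+\dots\right),\qquad x\to\infty,\quad|\arg x|<\frac{3\pi}2.
\end{equation}
These solutions form an $m$-dimensional subspace $S\subset\mathcal S$.

\begin{lemma}\label{LemZ}
One has $\mathcal S=S\oplus MS$, and the operator $Z=M+\varepsilon M^{-1}$ preserves $S$.
\end{lemma}

\begin{proof}
The shift $\rho\mapsto\rho\mp2\pi$ multiplies $x$ by $e^{\pm\ii\pi}$. Therefore on the ray $\arg x=0$
$$
M^{\pm1}f_v=e^{\mp\ii\pi\sigma}x^{-\sigma}e^{x}\left(z^{\pm1}v+O(x^{-1})\right).
$$
Hence $\mathcal S=S\oplus MS$, and $S$ is the space of solutions that are $o(x^{-\sigma}e^x)$ on this ray. Now $z=z^{-1}$ on $U$ and $e^{2\pi\ii\sigma}=-\varepsilon$. So the leading terms in $Zf_v$ cancel, and $Zf_v\in S$.
\end{proof}

\subsection{Commutativity}

Identify $S\oplus S$ with $\mathcal S$ by the map $(f,g)\mapsto f+Mg$. Operators on $\mathcal S$ become $2\times2$ matrices with entries in $\End S$. If $\zeta=Z|_S$, then $Z=\diag(\zeta,\zeta)$, and the relation $M^2=MZ-\varepsilon$ determines the matrix of $M$. Write
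$$
M=\begin{pmatrix}0&-\varepsilon\\1&\zeta\end{pmatrix},\qquad
R_0=\begin{pmatrix}r_{11}&r_{12}\\r_{21}&r_{22}\end{pmatrix}.
$$

\begin{proposition}\label{Comm}
The operators $\zeta,r_{11},r_{12},r_{21},r_{22}$ commute pairwise, and $r_{11}+r_{22}=1+\varepsilon_0$.
\end{proposition}

\begin{proof}
Put $\tau_j=1+\varepsilon_j$. Relation (\ref{Quad}) reads $R_j+\varepsilon_jR_j^{-1}=\tau_j$. Substituting $R_1=MR_0$, $\varepsilon_0R_0^{-1}=\tau_0-R_0$ and $\varepsilon M^{-1}=Z-M$ into the relation for $j=1$, we get
$$
MR_0+(\tau_0-R_0)(Z-M)=\tau_1.
$$
The four entries of this equation are
\begin{align*}
r_{12}-\varepsilon r_{21}+(\tau_0-r_{11})\zeta&=\tau_1,&\varepsilon(\tau_0-r_{11}-r_{22})&=0,\\
r_{11}+r_{22}-\tau_0+[\zeta,r_{21}]&=0,&r_{12}-\varepsilon r_{21}+\zeta r_{22}&=\tau_1.
\end{align*}
They give $r_{11}+r_{22}=\tau_0$ and $[\zeta,r_{21}]=[\zeta,r_{22}]=0$. The lower left entry of $R_0^2-\tau_0R_0+\varepsilon_0=0$ then gives $[r_{21},r_{11}]=0$. Finally, $r_{12}=\tau_1+\varepsilon r_{21}-\zeta r_{22}$.
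\end{proof}

Let $\mathcal Z\subset\End S$ be the commutative unital algebra generated by these five operators. We let $T\in\mathcal Z$ act on $\mathcal S$ as $\diag(T,T)$. This action commutes with $M$, $R_0$ and $R_1$.

\section{Splitting of the radial system}\label{SecSplit}

Let $\mathfrak F$ be the field of rational functions of $\cos(\rho/2)$ and $\sin(\rho/2)$ with complex coefficients. Define $Y(\rho):\mathcal S\to U\oplus U$ by $Y(\rho)f=f(\rho)\oplus f'(\rho)$, and write (\ref{Rad}) as $Y'=\mathcal AY$. Put $\hat w_j=\diag(w_j,-w_j)$.

The map $T\mapsto\hat T=YTY^{-1}$ identifies the operators on $\mathcal S$ commuting with $R_0,R_1$ with the solutions of
\begin{equation}\label{EndEq}
\hat T'=[\mathcal A,\hat T],\qquad\hat T(2\rho_j-\rho)=\hat w_j\hat T(\rho)\hat w_j,\quad j=0,1.
\end{equation}
The reflection formulas continue $\hat T$ to a $4\pi$-periodic holomorphic function on $\mathbb C\setminus\pi\mathbb Z$. It has at most poles in $\pi\mathbb Z$, since these singular points are regular. Denote by $\mathcal E(E)$ the algebra of those $T$ for which the entries of $\hat T$ lie in $\mathfrak F$.

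\begin{lemma}\label{LemCentre}
The algebra $\mathcal Z$ lies in the centre of $\mathcal E(E)$.
\end{lemma}

\begin{proof}
In the sector $-\pi\leqslant\arg x\leqslant0$, formula (\ref{Asym}) describes both $f_v$ and $Mf_v$. There
$$
Y=x^{-\sigma}\diag(1,x)\left(Y_0+O(x^{-1})\right)\diag(e^{-x},e^x)
$$
with a constant invertible $Y_0$. An element $T\in\mathcal Z$ commutes with the last factor, so $\hat T=O(x)$ in the sector. The sector corresponds to a half-strip of width $2\pi$. By (\ref{EndEq}), $\hat T$ is thus a meromorphic function of $e^{\ii\rho/2}$ on the whole Riemann sphere, and $T\in\mathcal E(E)$.

Any element of $\mathcal E(E)$ preserves exponential decay on the ray $\arg x=0$, so it preserves $S$. Since it commutes with $M$, it has the form $\diag(T_1,T_1)$. Since it commutes with $M$ and $R_0$, the operator $T_1$ commutes with their entries, and hence with $\mathcal Z$.
\end{proof}

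To diagonalize $\mathcal Z$ we shall use the self-adjointness of $H$, transferred from the energy levels to a generic energy. Fix a real orthonormal basis of $U$. Let $\Bbbk\subset\mathbb R$ be the field generated by $\kappa$ and the entries of $w_0$, $w_1$ and of the constant matrices occurring in $C(\rho)$. It is countable. Fix a real number $E_0$ that is transcendental over $\Bbbk$ and is not exceptional for lemma \ref{LemKer}.

\begin{lemma}\label{LemRed}
The centre of $\mathcal E(E_0)$ contains no nonzero nilpotent elements.
\end{lemma}

\begin{proof}
The entries of $\hat T$ are polynomials in $\cos(\rho/2),\sin(\rho/2)$ divided by a power of $\sin\rho$. For their coefficients, (\ref{EndEq}) is a system of linear equations over $\Bbbk(E_0)$. Hence $\mathcal E(E_0)=\mathcal E_0\otimes_{\Bbbk(E_0)}\mathbb C$, where $\mathcal E_0$ consists of the elements with coefficients in $\Bbbk(E_0)$. Extension of scalars commutes with taking the centre, and in characteristic zero it creates no nilpotents in a commutative algebra. So it suffices to show that a central nilpotent $T\in\mathcal E_0$ is zero.

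After clearing denominators, $\hat T$ is a polynomial in $E_0$ over $\Bbbk$. Define $T^*$ by $\omega(Tf,g)=\omega(f,T^*g)$. The matrix $\hat T^*$ is the symplectic transpose of $\hat T$, so $T^*$ lies in $\mathcal E_0$ and is also polynomial in $E_0$. The product $T^*T$ is nilpotent because $T$ is central. As $E_0$ is transcendental, we may replace it by any $E$. We obtain $T(E),T^*(E)\in\mathcal E(E)$ with nilpotent product.

These operators preserve $\ker(R_j-1)$. By lemma \ref{LemKer} they preserve $\mathcal L_j(E)$ for all but finitely many $E$, and by continuity for all $E$. In particular they act on each space $\mathcal L_0\cap\mathcal L_1$. We claim that they are adjoint there with respect to $\int_0^\pi(f,g)J\,d\rho$.

Let $f\in\mathcal L_j(E)$, $g\in\mathcal L_j(E')$ and $E\ne E'$. By (\ref{Green}) and (\ref{Bound}),
$$
\int_{\rho_j}^{\pi/2}\bigl[(T(E)f,g)-(f,T^*(E')g)\bigr]J\,d\rho=
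\left.\frac{\omega(T(E)f,g)-\omega(f,T^*(E')g)}{E-E'}\right|_{\rho=\pi/2}.
$$
The numerator is a bilinear form in the Cauchy data of $f,g$ at $\pi/2$. Its coefficients are polynomials in $E,E'$ that vanish for $E=E'$. So the right hand side is such a form with polynomial coefficients, and this form does not depend on $j$. By continuity the identity holds for $E=E'$ as well. Subtracting the identities for $j=0$ and $j=1$ proves the claim.

On the real part of $\mathcal L_0\cap\mathcal L_1$ the scalar product is positive definite, and $T^*T$ is nilpotent. Therefore $T(E)$ annihilates the radial parts of all eigenfunctions of type $W$.

Write $T(E)f=\sum_lE^l(a_lf+b_lf')$ and consider the differential operator $\mathcal T=\sum_l(a_l+b_l\partial_\rho)H_W^l$ on $(0,\pi)$, where $H_W$ is the left hand side of (\ref{Rad}). It annihilates the radial parts of all eigenfunctions. Any $f\in C_c^\infty((0,\pi),U)$ is the radial part of a smooth equivariant map, whose eigenfunction expansion converges in $C^\infty$. Hence $\mathcal T=0$. Since $T$ coincides with $\mathcal T$ on $\mathcal S(E_0)$, we get $T=0$.
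\end{proof}

\begin{proposition}\label{Split}
For $E=E_0$ there is a basis $v^1,\dots,v^m$ of $U$ such that the planes $\mathcal S_i$ spanned by $f_{v^i}$ and $Mf_{v^i}$ are invariant under $R_0,R_1$. The projections $\Pi_i$ of the decomposition $\mathcal S=\bigoplus\mathcal S_i$ belong to $\mathcal E(E_0)$. On each $\mathcal S_i$ the operator $R_j$ has eigenvalues $1,\varepsilon_j$, and its fixed vectors form a line.
\end{proposition}

\begin{proof}
By lemmas \ref{LemCentre} and \ref{LemRed}, the finite dimensional commutative algebra $\mathcal Z$ has no nilpotents. So it is diagonal in some basis $f_{v^i}$ of $S$, and the planes $\mathcal S_i$ are invariant. The projections $\Pi_i$ are block diagonal and commute with $R_0,R_1$. The first part of the proof of lemma \ref{LemCentre} therefore shows that $\Pi_i\in\mathcal E(E_0)$.

On $\mathcal S_i$ the trace of $R_0$ is $1+\varepsilon_0$, so by (\ref{Quad}) its eigenvalues are $1,\varepsilon_0$. There $\det M=\varepsilon$, so $\det R_1=\varepsilon_1$ and $R_1$ has eigenvalues $1,\varepsilon_1$. The last claim follows from $\dim\ker(R_j-1)=m$.
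\end{proof}

\section{Scalar spectral equations}\label{SecScalar}

Let $E=E_0$. Denote by $\mathcal N$ the space of rows $\hat\varphi(\rho)$ of length $2m$ with entries in $\mathfrak F$ such that $\hat\varphi(2\rho_j-\rho)=\hat\varphi(\rho)\hat w_j$, $j=0,1$. Each row defines a scalar function $\varphi(f)=\hat\varphi Yf$ for every $f\in\mathcal S$, and we denote the row simply by $\varphi$.

The two reflections change the signs of $\sin(\rho/2)$ and $\cos(\rho/2)$ respectively. Diagonalizing $\hat w_0,\hat w_1$, we see that $\mathcal N$ has dimension $2m$ over $\mathbb C(t)$. It has a \emph{standard basis}, consisting of constant rows over $\Bbbk$ multiplied by $1$, $\cos(\rho/2)$, $\sin(\rho/2)$ or $\sin\rho$.

We regard $\varphi(f)$ as a multivalued function of $t$. Its continuations around $t=0$ and $t=1$, in suitable directions, are $\varphi(R_0f)$ and $\varphi(R_1f)$. The derivative $d/dt$ acts on $\mathcal N$. In the standard basis, (\ref{Rad}) becomes a first order system over $\Bbbk(E_0)(t)$ with singular points $0,1,\infty$.

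Let $\mathcal O$ denote the germs of holomorphic functions at a point. Define $\mathcal V\subset\mathcal N$ as the complex vector space of all $\varphi$ with the following properties.
\begin{itemize}
\item[(i)] Every $\varphi(f)$ is holomorphic for $t\ne0,1,\infty$.
\item[(ii)] At $t=0$ one has $\varphi(f)\in\mathcal O+t^{1-n/2}\mathcal O+\mathcal O\log t$ for all $f$, and $\varphi(f)\in\mathcal O$ if $R_0f=f$. The same holds at $t=1$ with $t-1,k,R_1$ in place of $t,n,R_0$.
\item[(iii)] For all $v\in U$ one has $\varphi(f_v)=O(x^{1-\sigma}e^{-x})$ as $x\to+\infty$.
\end{itemize}

By proposition \ref{Split}, $\mathcal N=\bigoplus\mathcal N_i$, where $\mathcal N_i=\mathcal N\hat\Pi_i$ has dimension two over $\mathbb C(t)$. The projections $\Pi_i$ preserve $S$ and $\ker(R_j-1)$. Hence $\mathcal V=\bigoplus(\mathcal V\cap\mathcal N_i)$.

\begin{lemma}\label{LemNF}
The space $\mathcal V\cap\mathcal N_i$ is one-dimensional. If $\varphi$ spans it, then the functions $\varphi(f)$, $f\in\mathcal S_i$, form the full solution space of an equation (\ref{Heun}).
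\end{lemma}

\begin{proof}
Choose a basis $f_1,f_2$ of $\mathcal S_i$ with $R_0f_1=f_1$ and, for odd $n$, $R_0f_2=-f_2$. For $\varphi\in\mathcal N_i$ we have near $t=0$
\begin{equation}\label{Local}
\varphi(f_1)=A(t),\qquad\varphi(f_2)=t^{1-n/2}B(t)+cA(t)\log t.
\end{equation}
Here $A,B$ are meromorphic, and the constant $c$ is independent of $\varphi$ and vanishes for odd $n$. Condition (ii) at $t=0$ means that $A$ and $B$ are holomorphic. The point $t=1$ is described in the same way.

Thus (i) and (ii) prescribe a lattice at every finite point. By appendix \ref{App}, the elements of $\mathcal N_i$ satisfying them form a free $\mathbb C[t]$-module $\mathcal M$ of rank two, and any basis $\varphi_1,\varphi_2$ of $\mathcal M$ generates all these lattices. So the quotient of $\det\|\varphi_a(f_b)\|$ by $t^{1-n/2}(t-1)^{1-k/2}$ is an entire function without zeros. Computing the determinant in the basis $f_v,Mf_v$, where $v=v^i$, we see that this function has power growth. Therefore
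\begin{equation}\label{Det}
\det\|\varphi_a(f_b)\|=\const\cdot\,t^{1-n/2}(t-1)^{1-k/2}\sim\const\cdot\,x^{3-2\sigma}
\end{equation}
with nonzero constants.

By (\ref{Asym}), $x^\sigma e^x\varphi(f_v)$ has an asymptotic Laurent series in $x^{-1}$. Let $\deg\varphi$ be the highest power of $x$ in it. Multiplication by $t$ raises the degree by two. The function $\varphi(Mf_v)$ is obtained from $\varphi(f_v)$ by $x\mapsto e^{\ii\pi}x$. Hence (\ref{Det}) implies
$$
\deg\varphi_1+\deg\varphi_2\geqslant3.
$$
If the degrees have opposite parity, the leading terms of the determinant do not cancel and equality holds. If they have the same parity, the larger one can be lowered by subtracting a polynomial multiple of the other basis element. By the inequality this process stops. We may thus assume that $\deg\varphi_1+\deg\varphi_2=3$ and $\deg\varphi_1\leqslant1$.

Write the Wronskian of $y_1=\varphi_1(f_1)$ and $y_2=\varphi_1(f_2)$ with respect to $t$ as $t^{-n/2}(t-1)^{-k/2}p(t)$. By (\ref{Local}), near $t=0$ the product of the Wronskian and $t^{n/2}$ equals
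\begin{equation}\label{Wr}
\left(1-\frac n2\right)AB+t(AB_t-A_tB)+c\,t^{n/2-1}A^2.
\end{equation}
This is holomorphic, and the same holds at $t=1$. So $p$ is entire. At infinity the Wronskian has the exact order $x^{2\deg\varphi_1-2\sigma-1}$. Hence $p$ is a nonzero polynomial of degree $\deg\varphi_1$, which we may take to be monic. The pair $(\deg\varphi_1,\deg\varphi_2)$ is therefore $(0,3)$ or $(1,2)$. In both cases the elements of $\mathcal M$ of degree at most one are the constant multiples of $\varphi_1$. This proves the first claim.

The functions $y_1,y_2$ satisfy a second order equation whose coefficient of $y_t$ is the one in (\ref{Heun}). Let $g(t)$ be the coefficient of $y$. It is single valued, and (\ref{Asym}) gives $g\sim\kappa/t$ at infinity. At a point $t\ne0,1$ the solutions are holomorphic, so $pg$ is holomorphic. Substituting the solution $A$ into the equation, we see that $g$ has at most a double pole at $t=0$, and at most a simple one if $A(0)\ne0$. If $A(0)=0$, then $p(0)=0$ by (\ref{Wr}). The point $t=1$ is similar. Thus $t(t-1)pg$ is a polynomial of degree $\deg p+1$ with leading coefficient $\kappa$.
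\end{proof}

\begin{proof}[Proof of theorem \ref{Main}]
By lemma \ref{LemNF}, $\dim\mathcal V=m$. We first show that $\mathcal V$ is defined over $\Bbbk(E_0)$.

In the standard basis, (i) says that the coordinates of $\varphi$ have no finite poles other than $0$ and $1$. Condition (ii) restricts the exponents obtained by applying $\varphi$ to the formal solutions at $0$ and $1$; here the solutions fixed by $R_j$ are those given by Laurent series. The formal solutions at infinity of the form $\exp(\pm2\sqrt{-\kappa t})$ times a Puiseux series are the expansions of $f_v$ and $Mf_v$. Condition (iii) says that, after $\varphi$ is applied to them, the series contain no power of $t$ higher than $(1-\sigma)/2$.

An automorphism of $\mathbb C$ over $\Bbbk(E_0)$, acting on coefficients, permutes the formal solutions of each of these kinds. Hence it preserves $\mathcal V$. By appendix \ref{App}, $\mathcal V$ has a basis $\psi_1,\dots,\psi_m$ with coefficients in $\Bbbk(E_0)$.

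Put $\mathbf y=(\psi_1(f),\dots,\psi_m(f))$. This is a substitution (\ref{Subst}). The basis $\psi_i$ differs by a constant matrix from the basis given by lemma \ref{LemNF}. So the elements $\psi_i,d\psi_i/dt$ form a basis of $\mathcal N$, and $\mathbf y$ satisfies a second order system over $\Bbbk(E_0)(t)$ that a constant matrix splits into equations (\ref{Heun}). The matrices $\mathbf P,\mathbf R$ are thus combinations, with scalar rational coefficients, of finitely many commuting diagonalizable matrices over $\Bbbk(E_0)$. Therefore the diagonalizing matrix and the coefficients of all $p,q$ can be taken in a finite extension of $\Bbbk(E_0)$.

These statements amount to finitely many algebraic identities and the nonvanishing of finitely many determinants and denominators. Since $E_0$ is transcendental, they remain valid when $E_0$ is replaced by any $E$ outside a finite set $\Sigma$. This proves claims 1 and 2.

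Add to $\Sigma$ the exceptional values of lemma \ref{LemKer}. Then $\mathbf y$ is single valued iff $R_0f=R_1f=f$, that is, iff $f\in\mathcal L_0\cap\mathcal L_1$. Claim 3 now follows from lemma \ref{LemReg}.
\end{proof}

\begin{remark}
The monodromy is needed only for the proof. The substitution itself is found from the linear conditions (i)--(iii) on formal solutions. The only step that is not rational in $E$ is the diagonalization of commuting $m\times m$ matrices, which plays the role of the angular eigenvalue problem.
\end{remark}

\section{Explicit separation of variables on the sphere ${\bf S}^n$}\label{SecSphere}

The notation in this section is independent of sections \ref{SecMon}--\ref{SecScalar}. Let $x_1,x_2\in{\bf S}^n\subset\mathbb R^{n+1}$, $n\geqslant2$, and $c=\cos\rho=x_1\cdot x_2$. We consider the Hamiltonian (\ref{Ham}) with
\begin{equation}\label{WH}
V=a\cos\rho+b\sin^2\rho,\qquad(a,b)\in\mathbb R^2\setminus\{(0,0)\}.
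\end{equation}
For $b=0$ this is the Hooke potential up to a constant. For $a=0$ it is the lift of the Hooke potential from the real projective space.

\subsection{Action of the operator $\cos\rho$}

Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$. As an $\mathrm O(n+1)$-module, $\mathcal H_{l_1}\otimes\mathcal H_{l_2}$ is the multiplicity free sum of the irreducible modules with Young diagrams
$$
(l_1+l_2-2i-j,\ j),\qquad i,j\geqslant0,\quad i+j\leqslant\min(l_1,l_2).
$$
For $n\geqslant3$ this is the Newell--Littlewood rule \cite{HTW}. For $n=2$ it is the Clebsch--Gordan series, and only $j\leqslant1$ occurs.

Fix a diagram $\lambda=(\lambda_1,\lambda_2)$ occurring here and put
\begin{gather*}
\mu=\lambda_1+\lambda_2+n-2,\qquad\nu=\lambda_1-\lambda_2,\qquad s=l_1+l_2+n-1,\qquad d=l_1-l_2,\\
I_1=\{\mu+1,\mu+3,\dots\},\qquad I_2=\{-\nu,-\nu+2,\dots,\nu\}.
\end{gather*}
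The multiplicity space of $\lambda$ in $L^2({\bf S}^n\times{\bf S}^n)$ then has an orthonormal basis $e_{s,d}$, $s\in I_1$, $d\in I_2$. Note that always $s>|d|$. Smooth functions correspond to rapidly decreasing coefficients.

With $T=\Delta_2-\Delta_1$ one has
$$
H_0e_{s,d}=\tfrac14\left(s^2+d^2-(n-1)^2\right)e_{s,d},\qquad Te_{s,d}=sd\,e_{s,d}.
$$
Multiplication by $c$ changes both $l_1$ and $l_2$ by $\pm1$, so it changes exactly one of $s,d$ by $\pm2$. Since $|\nabla_1c|^2=|\nabla_2c|^2=1-c^2$, we have
\begin{equation}\label{Double}
[[H_0,c],c]=-2(1-c^2),\qquad[[T,c],c]=0.
\end{equation}

Define
$$
r(v)=\tfrac12\sqrt{(v^2-\mu^2)(v^2-(\nu+1)^2)},\qquad
(X\phi)(u)=r(u+1)\phi(u+2)+r(u-1)\phi(u-2).
$$
The function $r$ vanishes at $\mu$ and $\pm(\nu+1)$, and it is positive midway between neighbouring points of $I_1$ or of $I_2$. So $X$ defines real symmetric operators $X_s$ on $I_1$ and $X_d$ on $I_2$. We represent a vector $\psi$ by the function $\Phi$ such that
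\begin{equation}\label{PhiRep}
\psi=\sum_{s,d}\sqrt{s^2-d^2}\,\Phi(s,d)\,e_{s,d}.
\end{equation}

\begin{proposition}\label{Cos}
The phases of $e_{s,d}$ can be chosen so that $c$ acts on $\Phi$ as
$$
c=\frac1{s^2-d^2}\,(X_s-X_d).
$$
\end{proposition}

\begin{proof}
Let $P_\pm=|\langle ce_{s,d},e_{s\pm2,d}\rangle|^2$ and $Q_\pm=|\langle ce_{s,d},e_{s,d\pm2}\rangle|^2$, with the value zero if the second vector does not exist. The diagonal entries of (\ref{Double}) are
\begin{equation}\label{Sum}
\begin{split}
(s+2)P_+-(s-2)P_-+(d+2)Q_+-(d-2)Q_-&=1,\\
d(P_+-P_-)+s(Q_+-Q_-)&=0.
\end{split}
\end{equation}
As a system for $P_+,Q_+$, they have the determinant $(s-d)(s+d+2)\ne0$. By induction on $s+d$ they determine all $P_\pm,Q_\pm$. We claim that the solution is
\begin{equation}\label{PQ}
P_\pm=\frac{r(s\pm1)^2}{(s^2-d^2)((s\pm2)^2-d^2)},\qquad
Q_\pm=\frac{r(d\pm1)^2}{(s^2-d^2)(s^2-(d\pm2)^2)}.
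\end{equation}

These expressions satisfy $P_-(s+2,d)=P_+(s,d)$ and $Q_-(s,d+2)=Q_+(s,d)$. For generic $s,d$ consider the function
$$
g(y)=\frac{(y-\mu^2)(y-(\nu+1)^2)}{\prod_\pm(y-(s\pm1)^2)(y-(d\pm1)^2)}.
$$
Its residues at $(s\pm1)^2$ and $(d\pm1)^2$ are $\pm P_\pm/s$ and $\pm Q_\pm/d$. The residues of $(y-1)g$ add up to one and those of $g$ add up to zero. This gives (\ref{Sum}) as identities of rational functions. The terms corresponding to nonexistent vectors have zero numerators. (If such a term also has zero denominator, vary $\mu$ with $s-\mu$ fixed and pass to the limit in the other terms.) This proves (\ref{PQ}).

It remains to fix the phases. Let $\pi_1$ and $\pi_2$ be the products of the matrix elements of $c$ along the paths from $(s,d)$ to $(s+2,d+2)$ through $(s+2,d)$ and through $(s,d+2)$. The corresponding entry of $[[T,c],c]=0$ is
$$
(s-d+2)\pi_1=(s-d-2)\pi_2.
$$
So $\pi_1/\pi_2>0$ for every cell of the grid $I_1\times I_2$. Hence the phases can be chosen to make all elements changing $s$ positive and all elements changing $d$ negative. Together with (\ref{PQ}) this is the assertion.
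\end{proof}

\subsection{Separated equations}

We need the operator form of the classical St\"ackel construction.

\begin{lemma}\label{Stackel}
Let $A_s$ act only on the variable $s$ and $A_d$ only on $d$. Then the operators
$$
B_1=\frac1{s^2-d^2}(A_s-A_d),\qquad B_2=\frac1{s^2-d^2}(s^2A_d-d^2A_s)
$$
commute, and $A_s=s^2B_1+B_2$, $A_d=d^2B_1+B_2$.
\end{lemma}

\begin{proof}
The last two formulas are immediate. They give $A_sA_d=d^2A_sB_1+A_sB_2$ and $A_dA_s=s^2A_dB_1+A_dB_2$. Substituting them once more, we get $0=[A_s,A_d]=(s^2-d^2)[B_1,B_2]$.
\end{proof}

\begin{theorem}\label{Sep}
Let $V$ be the potential (\ref{WH}), $\beta$ be either square root of $b$ and $\tilde E=E+(n-1)^2/4$. Consider the recurrence
\begin{equation}\label{Baxter}
\begin{split}
\bigl(a-\beta(u+1)\bigr)r(u+1)\,\phi(u+2)&+\bigl(a+\beta(u-1)\bigr)r(u-1)\,\phi(u-2)\\
&+\Bigl(\frac{u^4}4-\tilde Eu^2-h\Bigr)\phi(u)=0.
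\end{split}
\end{equation}
Let $\phi$ be a rapidly decreasing solution on $I_1$ and $\chi$ be a solution on $I_2$, with the same $E$ and $h$. Then
\begin{equation}\label{Prod}
\psi=e^{\beta\cos\rho}\sum_{s\in I_1,\ d\in I_2}\sqrt{s^2-d^2}\,\phi(s)\chi(d)\,e_{s,d}
\end{equation}
satisfies $H\psi=E\psi$. For every $\lambda$, every eigenspace of $H$ in the multiplicity space of $\lambda$ is spanned by functions (\ref{Prod}) with real $h$.
\end{theorem}

\begin{proof}
All operators below act continuously on smooth functions. By (\ref{Double}),
$$
\tilde H:=e^{-\beta c}He^{\beta c}=H_0+\beta[H_0,c]+ac.
$$
Put $A=u^4/4+\beta[u^2/4,X]+aX$, so that (\ref{Baxter}) is the equation $A\phi=(\tilde Eu^2+h)\phi$. Apply lemma \ref{Stackel} to the copies $A_s,A_d$ of $A$. By proposition \ref{Cos},
$$
B_1=\tilde H+\tfrac14(n-1)^2,\qquad B_2=-\tfrac14\left(T^2+\beta[T^2,c]\right)+aL,
$$
where $L=(s^2-d^2)^{-1}(s^2X_d-d^2X_s)$. Hence $K=e^{\beta c}B_2e^{-\beta c}$ commutes with $H$.

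We show that $K$ is symmetric, although $B_2$ need not be. The operator $L$ is symmetric for the weight $s^2-d^2$ coming from (\ref{PhiRep}). It commutes with $c$ by lemma \ref{Stackel} applied to $X$, and therefore with $e^{\beta c}$. By (\ref{Double}), the second commutator of $T^2$ with $c$ is $2[T,c]^2$ and the third one vanishes. Consequently
$$
K=-\tfrac14T^2+\tfrac b4[T,c]^2+aL,
$$
which is symmetric.

Each eigenspace of $H$ is finite dimensional and consists of smooth functions. So it is spanned by eigenvectors of $K$ with real eigenvalues. Let $\Phi$ represent $e^{-\beta c}\psi$. By lemma \ref{Stackel}, the equations $H\psi=E\psi$, $K\psi=h\psi$ are equivalent to
$$
A_s\Phi=(\tilde Es^2+h)\Phi,\qquad A_d\Phi=(\tilde Ed^2+h)\Phi.
$$
The rapidly decreasing solutions of this pair are exactly the linear combinations of the products $\phi(s)\chi(d)$ described in the theorem.
\end{proof}

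\subsection{Energy levels}

Let $\mathcal P(E,h)$ be the determinant of the tridiagonal matrix of (\ref{Baxter}) on $I_2$. It is a polynomial of degree $\nu+1$. For $s\in I_1$, take the matrix of (\ref{Baxter}) on $\{s,s+2,\dots,s+2N\}$ and divide its row $u$ by $u^4/4$. Let $\mathcal D_s(E,h)$ be the limit of the resulting determinant as $N\to\infty$.

A tridiagonal determinant depends only on the diagonal entries and on the products of symmetric off-diagonal entries. Here these are $1+O(u^{-2})$ and $O(u^{-2})$ respectively. So the limit exists, is an entire function of $E,h$, and tends to $1$ as $s\to\infty$. Both $\mathcal P$ and $\mathcal D_s$ depend on $\beta$ only through $b$.

\begin{theorem}\label{Levels}
For the potential (\ref{WH}), a number $E$ is an energy level of type $\lambda$ iff
\begin{equation}\label{Quant}
\mathcal P(E,h)=\mathcal D_{\mu+1}(E,h)=0
\end{equation}
for some $h$. If $\beta$ is chosen so that $a\RE\beta\geqslant0$, then up to a factor the function $\phi$ in (\ref{Prod}) is
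\begin{equation}\label{Phi}
\phi(s)=\mathcal D_{s+2}(E,h)\prod_{u\in I_1,\ \mu+1<u\leqslant s}\frac{-4\bigl(a+\beta(u-1)\bigr)r(u-1)}{u^4}.
\end{equation}
\end{theorem}

\begin{proof}
Equation (\ref{Baxter}) has a nonzero solution on $I_2$ iff $\mathcal P=0$. Consider it on $I_1$. For our choice of $\beta$ the factors in (\ref{Phi}) are nonzero and are $O(1/u)$. So the function (\ref{Phi}) is nonzero and rapidly decreasing. Expanding $\mathcal D_u$ along its first row, one sees that this function satisfies (\ref{Baxter}) for $u>\mu+1$. For $u=\mu+1$ the left hand side of (\ref{Baxter}) equals $(\mu+1)^4\mathcal D_{\mu+1}/4$.

For large $u$ the diagonal entry of row $u$ exceeds in modulus twice the sum of the moduli of the other two. Hence a bounded solution that vanishes at one large point vanishes at all larger points. By backward recursion it then vanishes on all of $I_1$. Thus every bounded solution of the equations with $u>\mu+1$ is proportional to (\ref{Phi}). It remains to apply theorem \ref{Sep}.
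\end{proof}

\begin{remark}
For $b\leqslant0$, and in particular for the Hooke potential on ${\bf S}^n$, the levels carry two quantum numbers. In this case $A_s-\tilde Es^2$ and $A_d-\tilde Ed^2$ are self-adjoint and bounded below, with discrete spectra $h_0^{(1)}(E)\leqslant h_1^{(1)}(E)\leqslant\dots$ and $h_0^{(2)}(E)\leqslant\dots\leqslant h_\nu^{(2)}(E)$. By the minimax principle, the continuous function $h_j^{(1)}-h_i^{(2)}$ decreases at a rate of at least $(\mu+1)^2-\nu^2>0$. So it has exactly one zero $E_{j,i}$. By theorem \ref{Sep} the numbers $E_{j,i}$, $j\geqslant0$, $0\leqslant i\leqslant\nu$, are all the levels of type $\lambda$, counted with multiplicity.
\end{remark}

\begin{remark}
Let $\beta$ be real and $a=-(N+n)\beta$, where $N-\lambda_1-\lambda_2$ is a nonnegative even integer. Then $\tilde H$ preserves the span of the vectors $e_{s,d}$ with $s\leqslant N+n-1$. This gives $(\nu+1)(N-\lambda_1-\lambda_2+2)/2$ independent eigenfunctions of type $\lambda$ equal to $e^{\beta\,x_1\cdot x_2}$ times a polynomial. For example, $N=2$ and $\lambda=(2,0)$ give the levels
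$$
E=n+1,\qquad E=n+\tfrac12\pm\sqrt{\tfrac14+4b}.
$$
Such elementary solutions occur for arbitrarily large $\nu$, whereas the series of \cite{Sh05} require $\nu\leqslant2$.
\end{remark}

\section{Conclusion}

We have shown that the quantum problem of two equal masses with the Hooke interaction reduces to scalar second order equations on every compact two-point homogeneous space and in every representation of the isometry group. The common eigenvectors used in \cite{Sh05} do not span the space $U$, but after the substitution (\ref{Subst}) the coefficients have a full set of them. On spheres the spectrum is given without exceptions by (\ref{Quant}).

In theorem \ref{Main} the equality of masses is essential for lemma \ref{LemZ}. For masses $m_1,m_2$ and coordinates attached to the centre of mass, $z$ is replaced by $\exp(2\pi\Lambda m_1/(m_1+m_2))$, whose square generally acts nontrivially on $U$. Our results do not cover the Coulomb and oscillator potentials of \cite{Sh05}. We have not obtained closed formulas for the coefficients of (\ref{Heun}), nor an analogue of (\ref{Baxter}) for $k=2,4,8$ in the projective case. The extension to hyperbolic spaces, where the radial systems are infinite, also remains to be found.

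\appendix
\section{Some facts on differential equations and linear algebra}\label{App}

\paragraph{Regular singular points.} Consider a system $f''+\rho^{-1}A(\rho)f'+\rho^{-2}B(\rho)f=0$ with matrices $A,B$ holomorphic at $0$. Its fundamental matrix and the inverse of that matrix have at most power growth in sectors with vertex $0$. All its formal solutions in powers of $\rho$ and $\log\rho$ converge \cite[ch.~4]{CL}.

\paragraph{Decaying solutions.} Let $u_{xx}=(1+x^{-2}C_2(x))u$, where the matrix $C_2$ is holomorphic at infinity. For every vector $v$ there is a unique solution with an asymptotic expansion $u\sim e^{-x}(v+v_1x^{-1}+\dots)$ in the closed subsectors of $|\arg x|<3\pi/2$. The expansion may be differentiated. The solution is $e^{-x}g$, where $g$ is obtained by iteration from
$$
g(x)=v+\frac12\int_x^\infty\left(1-e^{2(x-y)}\right)y^{-2}C_2(y)g(y)\,dy,
$$
and $\RE y$ does not decrease along the path. The scalar proof in \cite[ch.~7]{Ol} applies with matrix norms in place of absolute values.

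\paragraph{Lattices.} Let $\mathcal N$ be a finite dimensional space over $\mathbb C(t)$. A lattice at $t_0\in\mathbb C$ is the $\mathcal O$-span of a basis of the space obtained from $\mathcal N$ by extending scalars to meromorphic germs at $t_0$. Suppose that a lattice is given at each $t_0$, and that all but finitely many of them are spanned by one fixed basis of $\mathcal N$. Then the elements of $\mathcal N$ lying in all the lattices form a free $\mathbb C[t]$-module, and each basis of this module generates each lattice. This is the triviality of algebraic vector bundles on the affine line.

\paragraph{Fields of definition.} Let $\mathbb F\subset\mathbb C$ be a subfield and $\mathcal W$ be a vector space over $\mathbb F$. A finite dimensional subspace of $\mathcal W\otimes_{\mathbb F}\mathbb C$ that is invariant under all automorphisms of $\mathbb C$ over $\mathbb F$ has a basis in $\mathcal W$. Indeed, its reduced echelon basis is unique, so it is fixed by these automorphisms, and their fixed field is $\mathbb F$.

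\end{document}
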